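\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\CO{{\mathcal O}}
\def\SL{\operatorname{SL}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\diag{\operatorname{diag}}
\def\al{\alpha}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hecke multipliers and Zaremba's problem\\ for irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Let $f$ be an irreducible polynomial of degree $n$ over $\F_q$.
The fractions $g/f$ whose partial quotients have degree at most $K$ are counted asymptotically in the range $q^K\ge\sqrt n\,(\log n)^2$, uniformly in $q$ and $f$.
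This halves the classical logarithmic bound in the polynomial Zaremba problem.
It also proves Blackburn's conjecture on linear partial quotients for irreducible denominators of degree up to $q^{2-o(1)}$, where the known range was $q/2$.
The proof combines the Ramanujan bound, expansion in $\SL_2$ over finite fields, and an average over a set of multipliers with small least common multiple.

\tableofcontents

\section*{Introduction}

Zaremba's conjecture asserts that every positive integer is the denominator of a reduced fraction with absolutely bounded partial quotients.
Its counterpart for polynomials over a finite field was studied by Niederreiter \cite{Nied} and by Mesirov and Sweet \cite{MS}, and it arises in the theory of linear complexity and of digital nets.
For $f\in\F_q[t]$ of degree $n$ put
$$
N_K(f)=\#\{g:\ \deg g<n,\ (g,f)=1,\ M(g/f)\le K\},
$$
where $M(g/f)$ is the largest degree of a partial quotient of $g/f$.
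One expects a constant $K$ with $N_K(f)>0$ for all $f$.
Blackburn's conjecture \cite{Black} says that $K=1$ suffices if $q\ne2$.

In \cite{Nied}, bounds for $K$ of the order $\log n$ are given.
For irreducible $f$, a union bound shows that $N_K(f)>0$ as soon as $q^K\ge n$.
In \cite{MS} it is shown that $N_1(f)>0$ for irreducible $f$ over $\F_2$, by an argument which is special to characteristic two.
In \cite{Black} positivity of $N_1(f)$ is proved for $n(n+1)/2\le q$, and in \cite{Friesen} for $n\le q/2$.
The paper \cite{FH} counts fractions with $M(g/f)\le K$ on average over $f$.
A survey can be found in \cite{Mal}.
For integer denominators, Moshchevitin, Murphy and Shkredov \cite{MMS1,MMS2} used expansion in $\SL_2$ to control the two ends of a continued fraction simultaneously.
The recent preprints \cite{Shk,Zhang} announce a proof of the integer conjecture.
They do not treat polynomials, and no result of theirs is used here.

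We show that for irreducible $f$ and $q^K\ge\sqrt n\,(\log n)^2$ one has
$$
N_K(f)=q^n\exp\left(-\frac{(q-1)n}{q^{K+1}}\right)\left(1+O\left((\log n)^{-2}\right)\right).
$$
Hence every irreducible $f$ of large degree has a numerator $g$ with
$$
M(g/f)\le\tfrac12\log_qn+2\log_q\log n+1,
$$
and for large $q$ Blackburn's conjecture holds for all irreducible $f$ of degree at most $q^2/(2\log q)^4$.
This falls short of the two conjectures: our bound is not constant, and we do not treat reducible denominators.

The proof can be described geometrically as follows.
A fraction $g/f$ defines a geodesic in the quotient of the Bruhat--Tits tree by $\SL_2(\F_q[t])$, and partial quotients of large degree are deep excursions into the cusp.
The first half of the geodesic is determined by the leading digits of $g/f$, the second half by those of $g^{-1}/f$, the inverse being taken modulo $f$.
If a short middle piece is left out, the two remaining ends are nearly independent.
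This is the idea of \cite{MMS1,MMS2}, and it rests on the method of Bourgain and Gamburd \cite{BG}.
In positive characteristic one also has to escape from subfield subgroups, which we do by studying the degrees of traces.

The main difficulty is the middle piece.
Heuristically it is harmless when $q^K$ is well above $\sqrt n$; the corresponding threshold for integers is pointed out in \cite{Shk}.
But the numerators with two good ends may have density as small as $\exp(-n^{1/2-o(1)})$, so a priori all of them could have a deep excursion in the middle.
To exclude this, we replace $g$ by $\la g$ and let $\la$ run through a large set of divisors of one polynomial of small degree.
Invariance under multiplication has been used for related equidistribution problems, see \cite{ELS}.
Our point is that the set of $\la$ which produce an excursion at a given place belongs to a small family of sets, whereas the $\la$ which produce good ends are spread too evenly to concentrate on any member of that family.

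\section{Runs of zeros}
Let $q=p^\varrho$ with $p$ prime, $A=\F_q[t]$, $F_\infty=\F_q((1/t))$ and $\CO=\F_q[[1/t]]$, with $|t|=q$.
We identify $\T=F_\infty/A$ with $t^{-1}\CO$ and give it the Haar probability measure.
The \emph{digits} of $\al\in F_\infty$ are the coefficients of $t^{-1},t^{-2},\dots$, and $\|\al\|$ is the distance from $\al$ to $A$.
Averages are denoted by $\E$.
All implied constants are absolute.

For $j\ge0$ put $\xi_j(\al)=0$ if there is $x\in A\smallsetminus\{0\}$ with $\deg x<j$ and $\|x\al\|<q^{-j}$, and put $\xi_j(\al)=1$ otherwise.
This depends only on the first $2j$ digits of $\al$.
By the best approximation property, $\xi_j(\al)=1$ if and only if $j$ is the degree of the denominator of a convergent of $\al$.
A partial quotient of degree $d$ thus corresponds to a run of $d-1$ zeros.
For random $\al\in\T$ the degrees of the partial quotients are independent and equal to $d$ with probability $(q-1)q^{-d}$.
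Equivalently, $\xi_1,\xi_2,\dots$ are independent, and each vanishes with probability $1/q$.

Fix $K\ge1$ and put $\delta=q^{-K}$.
For $j\ge0$ let $B_j(\al)$ be the indicator of the event
$$
\xi_{j+1}(\al)=\dots=\xi_{j+K}(\al)=0.
$$
This event has probability $\delta$.
It occurs if and only if there is $x\ne0$ with $\deg x\le j$ and $\|x\al\|<q^{-j-K}$, so it depends only on the first $2j+K$ digits.

From now on $f$ is irreducible of degree $n$, and $k=A/fA$.

\begin{lemma}\label{sym}
Let $g\in k^\times$.
Then $M(g/f)\le K$ if and only if $B_j(g/f)=0$ for $0\le j\le n-K-1$.
For such $j$ put $j'=n-K-1-j$.
\begin{enumerate}[\rm (a)]
\item One has $B_j(g/f)=1$ if and only if $gx\equiv y\bmod f$ has a solution $(x,y)\ne(0,0)$ with $\deg x\le j$ and $\deg y\le j'$.
In particular, $B_j(g/f)=B_{j'}(g^{-1}/f)$.
\item One has $\E_{g\in k^\times}B_j(g/f)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
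The first assertion and (a) restate the definitions.
For (b) we may assume $j\le j'$, so that $2j+K<n$.
As $g$ runs through $k$, the first $n$ digits of $g/f$ take every value once.
So $B_j(g/f)=1$ for exactly $\delta q^n$ elements of $k$, one of which is $0$.
\end{proof}

\begin{lemma}\label{runs}
Suppose that $K\delta\le1/4$.
Let $\omega_j$ be the probability that $B_0=\dots=B_{j-1}=0$.
Then $\omega_{j+1}\ge(1-2\delta)\omega_j$ and
$$
\omega_j=\exp\left(-(1-1/q)\delta j+O(\delta+jK\delta^2)\right).
$$
\end{lemma}

\begin{proof}
Put $\omega_j=1$ for $j\le0$.
We have $\omega_1=1-\delta$.
For $j\ge1$, the first run of $K$ zeros starts at $j+1$ exactly when $B_j=1$, $\xi_j=1$, and $\xi_1,\dots,\xi_{j-1}$ contains no such run.
Hence
$$
\omega_j-\omega_{j+1}=(1-1/q)\,\delta\,\omega_{j-K}.
$$
Since $(1-2\delta)^K\ge1/2$, the first claim follows by induction.
It gives $\omega_{j-K}=\omega_j(1+O(K\delta))$, and the second claim follows.
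\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property.
If $f\in\F_q[t]$ is irreducible of degree $n\ge n_0$ and $q^K\ge\sqrt n\,(\log n)^2$, then
$$
N_K(f)=q^n\exp\left(-\frac{(q-1)n}{q^{K+1}}\right)\left(1+O\left((\log n)^{-2}\right)\right).
$$
\end{theorem}

If $q^K>n^2$, this is immediate from Lemma \ref{sym}.
So we write $L=\log n$ and assume until the end of Section \ref{secmiddle} that $n$ is large and
\begin{equation}\label{range}
\sqrt n\,L^2\le q^K\le n^2.
\end{equation}

\section{Hecke multipliers}
Let $e$ be the least integer with $q^e\ge n$, so that $q^e\le n^3$, and put
$$
R=\lceil\sqrt n\,L^{-3/2}\rceil,\qquad D=2Re.
$$
There are at least $q^e/2e\ge2R$ monic irreducible polynomials of degree $e$.
Choose $2R$ of them, $P_1,P_1',\dots,P_R,P_R'$.

\begin{definition}
The set of \emph{multipliers} is
$$
S=\left\{(p_1\cdots p_R)^2:\ p_i\in\{P_i,P_i'\}\right\}.
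$$
We put $Q=\prod_i(P_iP_i')^2$ and $\la^*=Q/\la$ for $\la\in S$.
\end{definition}

The $2^R$ multipliers have degree $D$ and are prime to $f$.
The map $\la\mapsto\la^*$ is an involution of $S$, and $\deg Q=2D$.
We note that
\begin{equation}\label{sizes}
n^{2R}\le q^D\le n^{6R},\qquad K\le D/R,\qquad \varrho D=O(\sqrt n\,L^{-1/2}).
\end{equation}

Let $G=\SL_2(F_\infty)$, $\Ga=\SL_2(A)$ and $U=\SL_2(\CO)$.
Let $U_1$ be the kernel of $U\to\SL_2(\F_q)$ and $U_1^+$ its upper triangular subgroup.
Write
$$
a=\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix},\qquad u(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.
$$
Quotients of $G$ by lattices carry their invariant probability measures.
By Drinfeld's theorem \cite{Drin}, the automorphic spectrum of $\SL_2$ over $\F_q(t)$ is tempered at every place, apart from the constants.
With the bound of \cite{CHH} for tempered matrix coefficients, this gives the following two standard facts.
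\begin{enumerate}[(D1)]
\item If $\Ga'\subset\Ga$ is a congruence subgroup and $v,v'\in L^2(G/\Ga')$ are $U_1$-invariant of mean zero, then for $j\ge0$,
$$
|\langle a^jv,v'\rangle|\le q^3(2j+1)q^{-j}\,\|v\|_2\|v'\|_2 .
$$
\item For irreducible $P$, the Hecke operator of $\Ga\diag(P^{-1},P)\Ga$, normalized to be an average, has norm at most $3/|P|$ on the functions of mean zero in $L^2(G/\Ga)$.
\end{enumerate}

The next lemma is the thickening argument of Margulis.

\begin{lemma}\label{thick}
Let $\Ga'$ be a congruence subgroup and let $\Psi:G/\Ga'\to[-1,1]$ be continuous and $U_1^+$-invariant.
For $x_0\in G$ and $j\ge0$ one has
$$
\left|\int_\T\Psi(a^ju(z)x_0)\,dz-\int_{G/\Ga'}\Psi\right|
\le q^3(2j+1)q^{-j}\vol(U_1x_0\Ga')^{-1/2}.
$$
\end{lemma}

\begin{proof}
We have $U_1=U_1^+u(\T)$ with the product measure, and $a^jU_1^+a^{-j}\subset U_1^+$.
So the first integral is the average of $\Psi(a^jx)$ over $x\in\Omega=U_1x_0\Ga'$.
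As $a^{-j}u(\T)a^j\subset U_1$, this average does not change when $\Psi$ is replaced by the $U_1$-invariant function
$$
x\mapsto\int_\T\Psi(u(z)x)\,dz=\int_{U_1}\Psi(yx)\,dy.
$$
Apply (D1) to this function and to ${\bf 1}_\Omega/\vol\Omega$, after subtracting their means.
\end{proof}

For $x\in G/\Ga$ put $\chi(x)=0$ if the lattice $xA^2$ contains a non-zero vector whose coordinates have absolute value $<1$, and $\chi(x)=1$ otherwise.
Since $G=\bigcup_{h\ge0}Ua^h\Ga$, see \cite[II.1.6]{Serre}, the function $\chi$ is the indicator of $U\Ga$.
By definition,
$$
\xi_j(\al)=\chi(a^ju(\al)).
$$
The functions $\chi(a^ix)$, $i\ge0$, are $U_1^+$-invariant.
Letting $j\to\infty$ in Lemma \ref{thick} with $x_0=1$, we see that they have the same joint law as $\xi_1,\xi_2,\dots$.
In particular, $\vol(U\Ga)=1-1/q$.

\begin{proposition}\label{var}
Let $j\ge K$ and let $I\subset\T$ be a set defined by fixing the first $2j+D$ digits.
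Let $\phi:\T\to[-1,1]$ be a function of finitely many $\xi_i$ with $i>j+3D$, of mean zero.
Let $v:S\to[0,1]$ vanish at every $\la$ for which $B_{j-K}(\la\al)=1$ on $I$.
Then
$$
\E_{\al\in I}\left|\E_{\la\in S}\,v(\la)\phi(\la\al)\right|^2\le\eps,\qquad\text{where}\quad\eps=3\cdot2^{-R}.
$$
\end{proposition}

\begin{proof}
Write $\phi(\al)=\Theta(a^{j+3D}u(\al))$, where $\Theta(x)$ is a function of finitely many $\chi(a^ix)$, $i\ge1$, with values in $[-1,1]$.
Then $\Theta$ has mean zero on $G/\Ga$.
It is invariant under $U_1^+$ and under the diagonal matrices in $U$.

Let $\la,\la'\in S$ with $v(\la)\ne0$, and suppose that they differ in $h$ of the $R$ choices.
Write $\la'/\la=\nu^2$ and $d=\diag(\nu^{-1},\nu)$.
Then $d\in U$ and $u(\la'\al)=d\,u(\la\al)\,d^{-1}$, so that
$$
\phi(\la\al)\phi(\la'\al)=\Psi(a^{j+3D}u(\la\al)),\qquad\Psi(x)=\Theta(x)\Theta(xd^{-1}).
$$
The function $\Psi$ lives on $G/\Ga'$ with $\Ga'=\Ga\cap d^{-1}\Ga d$.
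The index of $\Ga'$ is the product of $|P|^2+|P|$ over the $2h$ primes which occur in $\nu$, so it is at most $q^{3D}$.
The integral of $\Psi$ is the inner product of $\Theta$ with its image under the product of the Hecke operators at these primes.
By (D2) it has absolute value at most $(3/n)^{2h}$.

Fix $\al_0\in I$ and put $x_0=a^ju(\la\al_0)$.
For $\al$ uniform in $I$ we have $a^ju(\la\al)=u(z)x_0$ with $z$ uniform in $\T$.
Since $v(\la)\ne0$, there is $0\le i<K$ with $\xi_{j-i}(\la\al_0)=1$, that is, $x_0\in a^iU\Ga$.
The group $U_1\cap a^{-i}U_1a^i$ has index at most $q^{2i+3}$ in $U$.
Hence $\vol(U_1x_0\Ga')\ge\frac12q^{-3D-2K-3}$.
By Lemma \ref{thick} and \eqref{sizes},
$$
\left|\E_{\al\in I}\,\phi(\la\al)\phi(\la'\al)\right|\le(3/n)^{2h}+(6D+1)q^{K+5-3D/2}\le(3/n)^{2h}+q^{-D}.
$$
The average of the right hand side over $\la,\la'\in S$ is $2^{-R}(1+9/n^2)^R+q^{-D}\le\eps$.
\end{proof}

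\section{Expansion}
In this section we prove that the leading digits of an element of $k$ and of its inverse are nearly independent.

\begin{proposition}\label{indep}
There are absolute constants $\kappa,C>0$ with the following property.
Let $\ell$ be an integer with $C\le\ell\le n/C$ and $\varrho\deg Q\le\ell$.
If $\phi,\psi:k\to[-1,1]$ are invariant under adding polynomials of degree $<2\ell$, then
$$
\left|\E_{g\in k^\times}\,\phi(g)\,\psi\big((Qg)^{-1}\big)-\E_k\phi\cdot\E_k\psi\right|\le p^{-\kappa\ell}.
$$
\end{proposition}

Write $\mathsf G=\SL_2(k)$.
We use the Bourgain--Gamburd method \cite{BG} in the following form.

\begin{lemma}\label{machine}
For every $\gamma>0$ there is $\gamma'>0$ such that the following holds for all sufficiently large finite fields $k$.
If a probability measure $\mu$ on $\mathsf G$ gives mass at most $|\mathsf G|^{-\gamma}$ to every coset of a proper subgroup, then $\|\pi(\mu)\|\le|\mathsf G|^{-\gamma'}$ for every non-trivial irreducible unitary representation $\pi$.
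\end{lemma}

\begin{proof}
We need two known results.
The first is the weighted Balog--Szemer\'edi--Gowers lemma \cite[Section 1.4]{Tao}.
It says that if $\sigma$ is a symmetric probability measure and $\|\sigma*\sigma\|_2\ge\|\sigma\|_2/\Lambda$ with $\Lambda\ge2$, then $\sigma$ gives mass at least $\Lambda^{-O(1)}$ to a translate of a $\Lambda^{O(1)}$-approximate subgroup whose size is within a factor $\Lambda^{O(1)}$ of $\|\sigma\|_2^{-2}$.
The second is the product theorem of Helfgott, Pyber--Szab\'o and Breuillard--Green--Tao, see \cite[Section 3]{BGGT}.
It says that for $c>0$ there is $c'>0$ such that every $|\mathsf G|^{c'}$-approximate subgroup of size between $|\mathsf G|^c$ and $|\mathsf G|^{1-c}$ generates a proper subgroup.

Let $\sigma$ be a convolution power of $\check\mu*\mu$, where $\check\mu(x)=\mu(x^{-1})$.
It is symmetric and satisfies the same hypothesis as $\mu$; in particular $\|\sigma\|_2^2\le|\mathsf G|^{-\gamma}$.
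So there is $\gamma_1=\gamma_1(\gamma)>0$ such that $\|\sigma*\sigma\|_2\le|\mathsf G|^{-\gamma_1}\|\sigma\|_2$ as long as $\|\sigma\|_2^2\ge|\mathsf G|^{-9/10}$.
Hence $\|(\check\mu*\mu)^{*j}\|_2^2<|\mathsf G|^{-9/10}$ for some $j$ bounded in terms of $\gamma$.
Plancherel's formula gives $\dim\pi\cdot\|\pi(\mu)\|^{4j}\le|\mathsf G|^{1/10}$, and $\dim\pi\ge(|k|-1)/2\ge|\mathsf G|^{1/4}$.
\end{proof}

\subsection{Escape from subgroups}
We first pass to the prime field.
Suppose that $\zeta\in\F_q$ and that the residue of $t+\zeta$ lies in the subfield $k'\subset k$ of prime index $l$.
Then $k'$ does not contain $\F_q$, so $l\mid\varrho$ and $|k'\cap\F_q|=q^{1/l}$.
For each $l$ there are therefore at most $q^{1/l}$ such $\zeta$, and $\sum_{l\mid\varrho}q^{1/l}<q$.
After a translation of the variable, which does not change degrees, we may thus assume that $t$ generates $k$ over $\F_p$.
Then the map $\F_p[t]\to k$ is injective on polynomials of degree less than $N=\varrho n$.

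Let $Q_0\in\F_p[t]$ be the norm of $Q$.
It is a multiple of $Q$, and $1\le\deg Q_0\le\ell$.
Put $V=\{c\in\F_p[t]:\deg c<\ell\}$ and
$$
x_+(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad x_-(c)=\begin{pmatrix}1&0\\Q_0c&1\end{pmatrix}.
$$
Let $J$ be the largest even integer with $H=J\ell\le N/200$.
We take $C$ large, so that $H\ge N/400$.
A \emph{word} is a sequence $c=(c_1,\dots,c_J)$ of non-zero \emph{letters} $c_i\in V$.
It defines the matrix
$$
X(c)=x_+(c_1)x_-(c_2)\cdots x_+(c_{J-1})x_-(c_J),
$$
whose entries have degree at most $2H$.

\begin{lemma}\label{degrees}
Let $\Sigma$ be a set of at least $p^{0.95H}$ words, all with the same degrees $d_i=\deg c_i$.
Then the degrees of the traces of $X(c)^{-1}X(c')$, for $c,c'\in\Sigma$, include at least $0.45H$ integers in $[1,4H]$, two of which are consecutive.
Moreover, $X$ is injective on $\Sigma$.
\end{lemma}

\begin{proof}
Consider an alternating product of even length of matrices $x_+$ and $x_-$ with non-zero letters.
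Its trace is $2$ plus the sum, over the non-empty cyclically alternating subsequences, of the product of their off-diagonal entries.
A proper subsequence omits a factor $x_-$, whose entry has positive degree.
So the degree of the trace is the sum of the degrees of all the off-diagonal entries.

Let $i$ and $j$ be the first and the last index at which $c\ne c'$ differ.
If $i=j$, then $X(c)^{-1}X(c')$ is a non-trivial unipotent matrix.
If $i<j$, cyclic reduction gives
\begin{equation}\label{trace}
\begin{split}
\deg\tr\big(X(c)^{-1}X(c')\big)={}&\deg(c_i-c_i')+\deg(c_j-c_j')\\
&+2\sum_{i<h<j}d_h+(j-i)\deg Q_0 .
\end{split}
\end{equation}
This proves injectivity.

Write each letter as its string of $\ell$ coefficients, starting with that of $t^{\ell-1}$.
Concatenating these in the order $c_1,\dots,c_J$ gives the \emph{forward string} of $c$, and the order $c_J,\dots,c_1$ gives the \emph{backward string}.
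Positions are numbered $0,\dots,H-1$.
Let $x(c,c')$ and $y(c,c')$ be the first positions at which the forward and the backward strings differ.
If both are less than $H/2$, then $i\le J/2<j$, and \eqref{trace} takes the form $F_1(x)+F_2(y)$.
As $\deg(c_h-c_h')\le d_h$, the functions $F_1,F_2$ are strictly decreasing on the positions which occur.
Also $F_1(x+1)=F_1(x)-1$ if $x$ and $x+1$ belong to the same letter.

The forward strings of $\Sigma$ are the leaves of a tree in which each vertex has at most $p$ children.
So some path from the root has at least $0.95H$ branch points.
In other words, there is $c\in\Sigma$ such that the set $\mathcal X=\{x(c,c'):c\ne c'\in\Sigma\}$ misses at most $0.05H$ positions.
For $x\in\mathcal X$ with $x<H/2$, let $\Sigma_x$ consist of the words in $\Sigma$ whose forward string agrees with that of $c$ before position $x$.
Let $y_x$ be the first backward position which is not constant on $\Sigma_x$.
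It is non-decreasing in $x$.
The first $\min(y_x,H/2)$ backward positions lie in the second half of the forward string and are constant on $\Sigma_x$, so they are not in $\mathcal X$.
Hence $y_x\le0.05H$.

If two functions on a set are both non-constant, then some pair of points is separated by both.
So $\Sigma_x$ contains two words for which \eqref{trace} equals $F_1(x)+F_2(y_x)$.
These numbers strictly decrease with $x$, and there are at least $0.45H$ of them.
Finally, among the $x<H/2-1$, at most $0.1H$ have $x\notin\mathcal X$ or $x+1\notin\mathcal X$.
Of the others, at most $0.05H$ have $y_x\ne y_{x+1}$, and at most $H/\ell$ are at the end of a letter.
Any remaining $x$ gives two consecutive degrees.
\end{proof}

\begin{lemma}\label{escape}
For every coset of a proper subgroup of $\mathsf G$, there are at most $p^{0.99H}$ words $c$ such that $X(c)$ reduces into this coset.
\end{lemma}

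\begin{proof}
Suppose the contrary.
By Dickson's classification \cite[II.8.27]{Hup}, a proper subgroup of $\mathsf G$ has a subgroup $\mathsf H$ of index at most $60$ such that
\begin{enumerate}[(a)]
\item all traces of $\mathsf H$ lie in a proper subfield $k_0$ of $k$, or
\item $\mathsf H$ has a common eigenvector over the algebraic closure of $k$.
\end{enumerate}
Since $60\,\ell^J\le p^{0.04H}$ for large $\ell$, we find a set $\Sigma$ as in Lemma \ref{degrees} such that all $X(c)^{-1}X(c')$ reduce into $\mathsf H$.

In case (a) we use a theorem of Erd\H os and Graham \cite{EG}: if $r$ distinct integers in $[1,T]$ have greatest common divisor one, then they additively generate every integer $\ge2T^2/r$.
Multiplying traces, we see that every integer $\ge72H$ is the degree of a polynomial in $\F_p[t]$ with residue in $k_0$.
Polynomials of distinct degrees $<N$ are linearly independent in $k$.
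Hence $[k_0:\F_p]\ge N-72H>N/2$, which is impossible.

In case (b), let $Y_0$ be one of the matrices $X(c)^{-1}X(c')$ with non-constant trace, and let $Y$ be any of them.
The polynomial $\det(Y_0Y-YY_0)$ vanishes in $k$ and has degree at most $16H<N$, so it is zero.
Thus $Y$ and $Y_0$ have a common eigenvector over the algebraic closure of $\F_p(t)$.
The characteristic polynomial of $Y_0$ is irreducible over $\F_p(t)$ and has two distinct roots in $\F_p((1/t))$.
By Galois conjugation $Y$ preserves both eigenlines, so it lies in the field $\F_p(t)[Y_0]$, which we embed in $\F_p((1/t))$.
There its valuation lies in $[-4H,4H]$.
If two such matrices have the same valuation, then their quotient has determinant one and constant trace.
It is then algebraic over $\F_p$, so it lies in $\F_p$ and equals $\pm1$.
Hence $|\Sigma|\le2(8H+1)$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
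Let $\mu$ be the law of the reduction of $X(c)$ for a uniformly random word.
There are at least $2^{-J}p^H$ words, so Lemma \ref{escape} shows that Lemma \ref{machine} applies with an absolute $\gamma$.
We may assume $\gamma'\le1$.
Let $\pi$ be the representation on the functions of mean zero on ${\mathbb P}^1(k)$.
Let $\Pi_\pm$ and $\Pi_\pm'$ be the averages of $\pi(x_\pm(c))$ over $V$ and over $V\smallsetminus\{0\}$.
Then $\pi(\mu)=(\Pi_+'\Pi_-')^{J/2}$, so the eigenvalues of $\Pi_+'\Pi_-'$ have absolute value at most $|\mathsf G|^{-2\gamma'/J}\le p^{-\gamma'\ell}$.

The $\Pi_\pm$ are orthogonal projections.
Put $\theta=\|\Pi_+\Pi_-\|$ and choose unit vectors $v_\pm$ with $\Pi_\pm v_\pm=v_\pm$ and $\Pi_\pm v_\mp=\theta v_\pm$.
Their span is invariant under $\Pi_\pm$ and under $\Pi_\pm'=(p^\ell\Pi_\pm-1)/(p^\ell-1)$.
On this span $\Pi_+'\Pi_-'$ has trace $\theta^2+O(p^{-\ell})$.
Therefore $\theta^2=O(p^{-\gamma'\ell})$.

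Extend $\phi$ and $\psi$ by $\phi(\infty)=\psi(\infty)=0$.
Then $\phi$ is invariant under $x_+(V)$.
The matrix $x_-(c)$ adds $cQ_0/Q$ to $(Qg)^{-1}$, and this is a polynomial of degree $<2\ell$.
So $g\mapsto\psi((Qg)^{-1})$ is invariant under $x_-(V)$.
The covariance of these two functions on ${\mathbb P}^1(k)$ is thus at most $\theta$ in absolute value.
Passing to averages over $k$ and $k^\times$ costs $O(1/|k|)$, and the claim follows with $\kappa=\gamma'/3$.
\end{proof}

\section{The two ends}
We fix the remaining parameters:
$$
\Delta=4D,\qquad\ell=\lceil70/\kappa\rceil\varrho D,\qquad s=\lceil L\rceil,\qquad r=\lceil200L\rceil,\qquad\eta=2^{-R/4}.
$$
By \eqref{sizes}, Proposition \ref{indep} applies, and
\begin{equation}\label{small}
p^{-\kappa\ell}\le q^{-70D}\le\eps^r,\qquad (ns\,\eps\,\eta^{-2})^r\le2^{-Rr/3}\le q^{-6D}.
\end{equation}
Let $\mathcal F_i$ be the $\sigma$-algebra on $\T$ generated by the first $2(i\Delta+K-1)+D$ digits.
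Let $m$ be the largest integer such that $\mathcal F_m$ involves at most $n-2\ell$ digits.
Then $2m\Delta=n-O(\ell)$.
We put $\tau=2\delta\Delta$ and note that
\begin{equation}\label{tau}
\tau=O(L^{-5/2}),\qquad\delta\ell=O(L^{-5/2}).
\end{equation}

For $i\ge1$ let $b_i$ be the maximum of the $B_j$ with $(i-1)\Delta\le j<i\Delta$, and put
$$
W_i=(1-b_1)\cdots(1-b_i),\qquad b_{i,h}=b_{i-h+1}\cdots b_i,
$$
with $W_0=b_{i,0}=1$.
The function $b_i$ depends on the $\xi_j$ with $(i-1)\Delta<j<i\Delta+K$.
So $b_i(\la\al)$ is $\mathcal F_i$-measurable for $\la\in S$, and $W_{i-h-1}$ is independent of $b_{i,h}$.
The mean $\beta_h$ of $b_{i,h}$ does not depend on $i$, and keeping every second factor gives $\beta_h\le\tau^{h/2}$.
Let $\rho_i=\omega_{i\Delta}$ be the mean of $W_i$ and $\rho=\rho_m$.
Lemma \ref{runs} gives $\rho_i\ge(1-\tau)\rho_{i-1}$ and
\begin{equation}\label{rho}
\rho^2=\exp\left(-(1-1/q)\delta n+O(L^{-2})\right).
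\end{equation}

\begin{definition}
For $v:S\to[0,1]$, $\al\in\T$ and $s+2\le i\le m$ put
$$
Z_i(v,\al)=\sum_{h=1}^s\left|\E_{\la\in S}\,v(\la)\,W_{i-h-1}(\la\al)\big(b_{i,h}(\la\al)-\beta_h\big)\right|^2.
$$
We call the pair $(v,\al)$ \emph{regular} if $Z_i(v,\al)>\eta^2$ holds for at most $r(s+1)$ indices $i$.
\end{definition}

\begin{lemma}\label{survive}
If $(v,\al)$ is regular, then
$$
\E_{\la\in S}\,v(\la)W_m(\la\al)\le2\rho\,\E_Sv+2n^2\eta.
$$
\end{lemma}

\begin{proof}
Put $y_i=\E_\la v(\la)W_i(\la\al)$ and $x_i=y_i/\rho_i$.
Let
$$
T=\sum_{i=1}^m\max(x_i-x_{i-1},0).
$$
Then $0\le x_i\le x_0+T$ and $\sum_i|x_i-x_{i-1}|\le x_0+2T$.

Repeated use of $W_j=W_{j-1}-W_{j-1}b_j$ gives, for $i\ge s+2$,
$$
\Big|W_i-\sum_{h=0}^s(-1)^hW_{i-h-1}b_{i,h}\Big|=W_{i-s-1}b_{i,s+1}\le W_{i-s-1}b_{i,s}.
$$
Integration over $\T$ yields
$$
\Big|\rho_i-\sum_{h=0}^s(-1)^h\beta_h\rho_{i-h-1}\Big|\le\beta_s\rho_{i-s-1}.
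$$
If $Z_i(v,\al)\le\eta^2$, then averaging over the points $\la\al$ with the weight $v$ yields
$$
\Big|y_i-\sum_{h=0}^s(-1)^h\beta_hy_{i-h-1}\Big|\le\beta_sy_{i-s-1}+(s+1)\eta.
$$
From the expression in the last display we subtract $x_{i-1}$ times the previous one and divide by $\rho_i$.
As $\rho_{i-h-1}\le2^{h+1}\rho_i$, we get
\begin{align*}
|x_i-x_{i-1}|\le{}&\sum_{h=1}^s2^{h+1}\tau^{h/2}|x_{i-h-1}-x_{i-1}|\\
&+2^{s+2}\tau^{s/2}(x_0+T)+(s+1)\eta/\rho.
\end{align*}
Here $2^{s+2}\tau^{s/2}\le n^{-2}$ by \eqref{tau}.
So these indices contribute at most
$$
O(\tau^{1/2}+n^{-1})(x_0+T)+n^2\eta/\rho
$$
to $T$.
There are $O(L^2)$ other indices.
For them we only use $y_i\le y_{i-1}$, which gives $x_i-x_{i-1}\le2\tau(x_0+T)$.
Since $\tau L^2=O(L^{-1/2})$, we find $T\le\frac12(x_0+T)+n^2\eta/\rho$.
Hence $x_m\le x_0+T\le2x_0+2n^2\eta/\rho$.
\end{proof}

For $g\in k^\times$ we put
$$
\al=g/f,\qquad\al'=(Qg)^{-1}/f,\qquad W(g)=W_m(g/f)\,W_m(g^{-1}/f).
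$$
Since $(\la g)^{-1}=\la^*(Qg)^{-1}$, we have
\begin{equation}\label{split}
W(\la g)=W_m(\la\al)\,W_m(\la^*\al'),\qquad\la\in S.
\end{equation}
Adding a polynomial of degree $<2\ell$ to $g$ does not change the first $n-2\ell$ digits of $g/f$.
So Proposition \ref{indep} and \eqref{small} show that
\begin{equation}\label{transfer}
\left|\E_{g\in k^\times}\,\phi(\al)\psi(\al')-\E_\T\phi\cdot\E_\T\psi\right|\le\eps^r
\end{equation}
for all $\mathcal F_m$-measurable $\phi,\psi:\T\to[-1,1]$.
Multiplication by $\la$ preserves the measures on $k^\times$ and on $\T$, and thus
\begin{equation}\label{mean}
\E_{g\in k^\times}W(g)=\rho^2+O(\eta).
\end{equation}

\begin{proposition}\label{spread}
Let $w:S\to\{0,1\}$.
For all but a proportion $4q^{-6D}$ of the $g\in k^\times$ one has
$$
\E_{\la\in S}\,w(\la)W(\la g)\le4\rho^2\,\E_Sw+6n^2\eta.
$$
\end{proposition}

\begin{proof}
Define $w_\al:S\to\{0,1\}$ by $w_\al(\la^*)=w(\la)W_m(\la\al)$.
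If $(w,\al)$ and $(w_\al,\al')$ are both regular, the inequality follows from \eqref{split} and two applications of Lemma \ref{survive}.
We show that $(w_\al,\al')$ fails to be regular with probability at most $2q^{-6D}$.
The proof for $(w,\al)$ is the same, with only one variable.

If the pair is not regular, there are indices $i_1<\dots<i_r$, congruent modulo $s+1$, such that
$$
Z(\al,\al')=\prod_{l=1}^rZ_{i_l}(w_\al,\al')>\eta^{2r}.
$$
Fix such indices.
For any fixed $v:S\to[0,1]$, we apply Proposition \ref{var} to the $h$-th term of $Z_i(v,\cdot)$, on an atom of $\mathcal F_{i-h-1}$, with
$$
j=(i-h-1)\Delta+K-1,\qquad\phi=b_{i,h}-\beta_h.
$$
The factor $W_{i-h-1}$ provides the required vanishing of the weight, and $\phi$ involves only indices greater than $(i-h)\Delta\ge j+3D$.
It follows that
$$
\E\left(Z_i(v,\cdot)\mid\mathcal F_{i-s-1}\right)\le s\eps.
$$
As $Z_i(v,\cdot)$ is $\mathcal F_i$-measurable and $i_{l-1}\le i_l-s-1$, successive conditioning in the variable $\al'$ shows that the mean of $Z$ on $\T\times\T$ is at most $(s\eps)^r$.

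On expanding the squares, $Z$ becomes a sum of $s^r$ averages of products $\phi(\al)\psi(\al')$ to which \eqref{transfer} applies.
Hence $\E_{g\in k^\times}Z(\al,\al')\le2(s\eps)^r$.
There are at most $n^r$ choices of the indices.
By Markov's inequality and \eqref{small}, the probability in question is at most $2(ns\,\eps\,\eta^{-2})^r\le2q^{-6D}$.
\end{proof}

\section{The middle}\label{secmiddle}
We call $j$ \emph{central} if $m\Delta\le j\le n-K-1-m\Delta$.
There are $O(\ell)$ central indices.
By Lemma \ref{sym}, one has $M(g/f)\le K$ if and only if $W(g)=1$ and $B_j(g/f)=0$ for all central $j$.

\begin{lemma}\label{few}
Let $j$ be central.
As $g$ runs through $k^\times$, there are at most $q^{5D}$ different functions
$$
w_g:S\to\{0,1\},\qquad w_g(\la)=B_j(\la g/f).
$$
\end{lemma}

\begin{proof}
Put $j'=n-K-1-j$.
Consider the lattice of all $(x,y)\in A^2$ with $gx\equiv y\bmod f$, and give it the norm $\max(q^{-j-D}|x|,q^{-j'}|y|)$.
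By Lemma \ref{sym}(a), we have $w_g(\la)=1$ if and only if this lattice contains a non-zero vector of norm at most one with $\la\mid x$.

Choose a reduced, that is, orthogonal, basis $(x_1,y_1),(x_2,y_2)$.
The vectors of norm at most one are the combinations with coefficients $u_1,u_2\in A$ of degrees $\deg u_i<e_i$, for certain integers $e_1,e_2\ge0$.
Such a vector is determined by its first coordinate, so $e_1+e_2\le j+D+1\le n$.
Now $w_g(\la)=1$ if and only if $\la\mid u_1x_1+u_2x_2$ for some such $(u_1,u_2)\ne(0,0)$.
Every $\la$ divides $Q$.
So $w_g$ is determined by $e_1,e_2$ and the residues of $x_1,x_2$ modulo $Q$.
This leaves at most $(n+1)^2q^{4D}\le q^{5D}$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j$ be central.
We apply Proposition \ref{spread} to each of the functions in Lemma \ref{few}.
Outside a proportion $4q^{-D}\le\eta$ of the $g\in k^\times$, its conclusion holds for all of them at once, and in particular for $w=w_g$.
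Using the invariance of $k^\times$ under multiplication by $\la$, and then Lemma \ref{sym}(b), we obtain
\begin{align*}
\E_g\,B_j(g/f)W(g)&=\E_g\,\E_\la\,w_g(\la)W(\la g)\\
&\le4\rho^2\,\E_g\,\E_\la\,B_j(\la g/f)+7n^2\eta\\
&\le4\rho^2\delta+7n^2\eta.
\end{align*}
We sum over the central $j$ and compare with \eqref{mean}.
This gives
$$
\frac{N_K(f)}{q^n-1}=\rho^2\left(1+O(\delta\ell)\right)+O(n^3\eta).
$$
By \eqref{range} and \eqref{rho} we have $\rho^2\ge\exp(-\sqrt n\,L^{-2}-1)$, whereas $\eta\le\exp(-\frac16\sqrt n\,L^{-3/2})$.
So the last term is $O(\rho^2/n)$.
The theorem now follows from \eqref{tau} and \eqref{rho}.
\end{proof}

\section{Small partial quotients}

\begin{corollary}
There is an absolute constant $n_1$ such that, over any finite field, every irreducible $f$ of degree $n\ge n_1$ is the denominator of a reduced fraction with
$$
M(g/f)\le\tfrac12\log_qn+2\log_q\log n+1.
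$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with the least admissible $K$.
\end{proof}

\begin{corollary}
As $q\to\infty$, one has
$$
N_1(f)=(1+o(1))\,(q-1)^n,
$$
uniformly for monic irreducible $f\in\F_q[t]$ of degree $n\le q^2/(2\log q)^4$.
In particular, for large $q$ Blackburn's conjecture holds for these $f$, and each of them is the characteristic polynomial of a tridiagonal matrix over $\F_q$ with no zero entry next to the diagonal.
\end{corollary}

\begin{proof}
For $n\le\sqrt q$, Lemma \ref{sym} shows that both $N_1(f)$ and $(q-1)^n$ equal $q^n(1+O(q^{-1/2}))$.
For larger $n$ we have $\sqrt n\,(\log n)^2\le q$, so Theorem \ref{main} applies with $K=1$.
Its main term is $(q-1)^n\exp(O(n/q^2))$.

If all partial quotients of $g/f$ are linear, the monic denominators of its convergents satisfy a recursion $f_{i+1}=(t-a_i)f_i-c_if_{i-1}$ with $a_i\in\F_q$ and $c_i\in\F_q^\times$.
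Then $f=f_n$ is the characteristic polynomial of the matrix with diagonal $(a_i)$, subdiagonal $(c_i)$ and superdiagonal $(1,\dots,1)$.
\end{proof}

\end{document}
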